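\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Af}{\mathcal{A}}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\Pf}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Imm}{Im}

\begin{document}

\title{Pizza and involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
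Let $\Hf$ be a Coxeter arrangement with Coxeter group $W$. Assuming that $-\id\in W$, Ehrenborg, Morel and Readdy lifted the higher-dimensional pizza theorem to an abstract dissection group. We extend their theorem to Coxeter groups that do not contain $-\id$, under a condition on the pizza that follows from their hypotheses when $-\id\in W$. In their case we also turn the abstract identity into an actual dissection. We then determine exactly which balls containing the origin can be shared by dissection: either the center lies on a hyperplane of $\Hf$, or $-\id\in W$ and $\Hf$ is not of type $A_1^n$. This gives a negative answer to their question whether the pizza theorem for the ball has a dissection proof in the remaining types, such as $A_4$, $A_5$ and $E_6$. In those types no smooth strictly convex symmetric pizza, centered off the hyperplanes and cut through an interior point, can be shared by dissection. The obstruction is a signed sum over involutions of $W$.
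\end{abstract}

\maketitle

\section{Introduction}

Cut a disc along $2k\geq4$ equiangular lines through one of its points, and hand the slices alternately to two people. The pizza theorem, due to Goldberg~\cite{Gol}, says that they receive the same area. More is true: by work of Carter--Wagon~\cite{CW} and Frederickson~\cite{Fred}, one share can be cut into finitely many pieces and reassembled into the other. We study how far this stronger statement extends to higher dimensions.

Let $\Hf$ be a nonempty Coxeter arrangement, not necessarily essential, in an $n$-dimensional Euclidean space $V$, and let $W$ be its Coxeter group. The choice of a base chamber gives each chamber $T$ a sign $(-1)^T$, with adjacent chambers having opposite signs. Let $U_+$ and $U_-$ be the unions of the positive and of the negative chambers. The \emph{abstract pizza quantity} of a set $L$ is
\[P(\Hf,L)=\sum_T(-1)^T[\overline T\cap L],\]
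where the classes lie in the dissection group $K(V)$ of Definition~\ref{def_K}. Two general results are known.

\begin{theorem}[Ehrenborg--Morel--Readdy]\label{thm_EMR}
\leavevmode
\begin{itemize}
\item[(i)] \cite[Theorem~3.5]{EMR3} Suppose that $-\id\in W$ and that $\Hf$ is not of type $A_1^n$. If $K$ is $W$-stable and contains $\conv(Wa)$, then $P(\Hf,K+a)=0$.
\item[(ii)] \cite[Theorem~1.1]{EMR2} If $|\Hf|-n$ is positive and even and $B$ is a ball containing the origin, then $\Vol(B\cap U_+)=\Vol(B\cap U_-)$.
\end{itemize}
\end{theorem}

Brailov~\cite{Bra} found (ii) independently in type $B_n$, and Ehrenborg~\cite{Ehr} studies the difference of the two volumes when $|\Hf|-n$ is odd. Part (ii) covers arrangements that part (i) does not, such as $E_6$ and $A_n$ with $n\geq4$ and $n\equiv0,1\bmod4$. The first open question of~\cite{EMR3} asks whether (ii) has a dissection proof.

Let $w_0$ be the longest element of $W$. Write $X_0$ for its fixed space, $E_0=X_0^\perp$ and $d=\dim X_0$. Then $d=0$ if and only if $-\id\in W$, and $d\equiv|\Hf|-n\bmod 2$. We denote by $x_Y$ the orthogonal projection of $x$ on a subspace $Y$. Our first result weakens the hypothesis of Theorem~\ref{thm_EMR}(i) and strengthens its conclusion.

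\begin{theorem}\label{thm_positive}
Suppose that the hyperplanes of $\Hf$ are not pairwise orthogonal. Let $a\in V$ and $\Pi=\conv(Wa)$.
\begin{itemize}
\item[(i)] We have $P(\Hf,K+a)=0$ for every $W$-stable set $K\in\Cf(V)$ such that
\begin{equation}\label{eq_flat}
x+b_{E_0}\in K\iff x\in K\qquad\text{for all $x\in X_0$ and $b\in\Pi$.}
\end{equation}
\item[(ii)] Suppose that $-\id\in W$. There are finitely many relatively open convex polyhedra $Q_i$ and isometries $g_i$ with $U_+=\bigsqcup Q_i$ and $U_-=\bigsqcup g_iQ_i$, such that
\[g_i(Q_i\cap(K+a))=g_iQ_i\cap(K+a)\]
for every $i$ and every $W$-stable set $K\supset\Pi$.
\end{itemize}
\end{theorem}

When $d=0$, condition~\eqref{eq_flat} holds as soon as $K\supset\Pi$. For every $W$ it is satisfied by many convex bodies; see Remark~\ref{rem_zonotope}.

We say that a convex body $L$ has a \emph{convex fair dissection} if there are finitely many compact convex sets $C_i$ and isometries $g_i$ such that
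\[\one_{L\cap U_+}=\sum_i\one_{C_i}\quad\text{and}\quad\one_{L\cap U_-}=\sum_i\one_{g_iC_i}\quad\text{almost everywhere.}\]
A \emph{semialgebraic fair dissection} is defined in the same way with bounded semialgebraic sets. In the next two theorems, $K(V)$ is the dissection group of all compact convex sets.

\begin{theorem}\label{thm_ball}
Let $B$ be a closed ball of positive radius that contains the origin, and let $a$ be its center. The following are equivalent:
\begin{itemize}
\item[(i)] $P(\Hf,B)=0$ in $K(V)$;
\item[(ii)] $B$ has a convex fair dissection;
\item[(iii)] $B$ has a semialgebraic fair dissection;
\item[(iv)] either $a$ lies on a hyperplane of $\Hf$, or $-\id\in W$ and $\Hf$ is not of type $A_1^n$.
\end{itemize}
\end{theorem}

So the question of~\cite{EMR3} has a negative answer for every arrangement that was left open and every center off the hyperplanes. Some restriction on the pieces is necessary, since shares of equal positive volume are equidecomposable with Borel pieces by Marks--Unger~\cite{MU}. All the arrangements in question have $d\geq2$, and for them roundness is irrelevant. We call a convex body \emph{smooth} if each boundary point has only one supporting hyperplane.

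\begin{theorem}\label{thm_smooth}
\leavevmode
\begin{itemize}
\item[(i)] Suppose that $d\geq2$. Let $K$ be a smooth, strictly convex, $W$-stable body. If $a$ lies on no hyperplane of $\Hf$ and the origin is interior to $K+a$, then $P(\Hf,K+a)\neq0$ and $K+a$ has no convex fair dissection.
\item[(ii)] The bound $d\geq2$ is sharp. In type $I_2(5)$, where $d=1$, there are $K$ and $a$ satisfying the other hypotheses of~{\rm(i)} with $P(\Hf,K+a)=0$.
\end{itemize}
\end{theorem}

To see the obstruction, cut a ball in $\R^3$ by five equiangular planes through a line. The shares have equal volume. Each plane meets the sphere in a small circle, and along the whole circle the side of the smaller cap belongs to the same person. Counting each circle with the sign of that person gives an odd number, whereas a further cut creates two boundary arcs whose contributions cancel. In general the circles are replaced by the sections of the crust by the fixed spaces of involutions, and five is replaced by the number of conjugates of $w_0$, which is always odd.

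Curved boundaries were used as an obstruction to dissections by Dubins, Hirsch and Karush~\cite{DHK}; see also Gardner~\cite{Gar}. Our sums over frames are modeled on Hadwiger's invariants of polytopes (see~\cite{Sah}). The proof of Theorem~\ref{thm_positive} builds on the method of~\cite{EMR3}.

Section~\ref{sec_review} collects facts about $2$-structures and involutions, and Section~\ref{sec_positive} proves Theorem~\ref{thm_positive}. We construct the obstruction in Section~\ref{sec_obstruction} and evaluate it in Section~\ref{sec_final}, where Theorems~\ref{thm_ball} and~\ref{thm_smooth} are proved.

We leave two questions open.
\begin{itemize}
\item[(1)] Can a ball that avoids the origin, and is centered off the hyperplanes, have a fair dissection?
\item[(2)] Does Theorem~\ref{thm_ball} remain true if $K(V)$ is built from all convex sets, closed or not?
\end{itemize}

\section{Review of $2$-structures and of involutions}\label{sec_review}

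Let $\Phi$ be the set of unit normals to the hyperplanes of $\Hf$; we call its elements roots. Let $\Phi^+$ be the positive system of the base chamber $T_0$, let $N=|\Phi^+|$, and let $\ell$ be the length function of $W$. For $\Psi\subset\Phi$ put
\[\sigma_\Psi(x)=\prod_{\alpha\in\Psi\cap\Phi^+}\sgn(\alpha,x).\]
Then $\sigma=\sigma_\Phi$ equals $\one_{U_+}-\one_{U_-}$. It also equals $\sum_T(-1)^T\one_{\overline T}$, because a reflection fixing $x$ pairs off the closed chambers containing $x$. For a subspace $Y$, the set $\Phi\cap Y$ defines a Coxeter arrangement in $Y$. We write $\sigma_Y=\sigma_{\Phi\cap Y}$ and $N_Y=|\Phi^+\cap Y|$.

A \emph{$2$-structure}, a notion due to Herb~\cite{Herb}, is a subset $\varphi\subset\Phi$ that is an orthogonal union of systems of types $A_1$ and $I_2(2^j)$, $j\geq2$, such that every $w\in W$ preserving $\varphi^+=\varphi\cap\Phi^+$ has determinant $1$. We call the factors of rank two \emph{dihedral}. Let $\Tt(\Phi)$ be the set of $2$-structures, and let $\Hf_\varphi$ and $W_\varphi$ be the arrangement and the group of $\varphi$. For the following, see \cite[Proposition~2.2 and Theorem~2.5]{EMR3} and \cite[Corollary~3.2.4 and Section~B.4]{EMR1}.

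\begin{theorem}\label{thm_2S}
\leavevmode
\begin{itemize}
\item[(i)] The group $W$ is transitive on $\Tt(\Phi)$. The $2$-structures span $V$ if and only if $-\id\in W$.
\item[(ii)] There are signs $\epsilon(\varphi)$ such that every valuation $\nu$ on closed convex polyhedral cones satisfies
\[\sum_{T\text{ chamber of }\Hf}(-1)^T\nu(\overline T)=\sum_{\varphi\in\Tt(\Phi)}\epsilon(\varphi)\sum_{T\text{ chamber of }\Hf_\varphi}(-1)^T\nu(\overline T).\]
In particular $\sigma=\sum_\varphi\epsilon(\varphi)\sigma_\varphi$ at every point, and $\sum_\varphi\epsilon(\varphi)=1$.
\item[(iii)] If $\Phi$ is irreducible and $-\id\in W$, the number of dihedral factors of a $2$-structure is $\lfloor n/2\rfloor$ in type $B_n$, $2$ in type $F_4$, $1$ in type $I_2(4m)$, and $0$ in the other types.
\end{itemize}
\end{theorem}

The number $(N-n)/2$ equals $\binom n2$ for $B_n$, $10$ for $F_4$ and $m-1$ for $I_2(2m)$, and it is even for $A_1$, $D_{2m}$, $E_7$, $E_8$, $H_3$ and $H_4$. Hence, whenever $-\id\in W$, the number of dihedral factors has the parity of $(N-n)/2$.

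For a cone $T$ let $T^*=\{z:(z,y)\geq0\text{ for all }y\in T\}$, and put $\sigma^*=\sum_T(-1)^T\one_{T^*}$. We write $\sigma_Y^*$ for the corresponding function on $Y$ attached to $\Phi\cap Y$.

\begin{lemma}\label{lem_dual}
If $-\id\in W$, then $\sigma^*=(-1)^{(N-n)/2}\sigma$ off the hyperplanes of $\Hf$. Otherwise $\sigma^*=0$ almost everywhere.
\end{lemma}

\begin{proof}
The map $C\mapsto\one_{C^*}$ is a valuation on cones, so Theorem~\ref{thm_2S}(ii) applies. The term of $\varphi$ is supported on $\Span(\varphi)$, which gives the second claim. If $\varphi$ spans $V$, its term is a product over its factors. For $A_1$ we have $\sigma^*=\sigma$. For $I_2(M)$ with $4\mid M$, a point $z$ off the lines lies in the duals of exactly $M-1$ consecutive chambers, the middle one of which contains $z$. So $\sigma^*(z)=-\sigma(z)$. The first claim now follows from the parity statement above.
\end{proof}

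We count the identity among the involutions of $W$. For an involution $w$, let $X_w$ be its fixed space and $E_w=X_w^\perp$. The pointwise stabilizer of a subspace is generated by reflections \cite[Section~1.12]{Hum}. Therefore the spaces $E_w$ are exactly the subspaces $E$ for which the Coxeter group of $\Phi\cap E$ contains $-\id_E$. The next lemma uses standard arguments; compare~\cite{Ric}.

\begin{lemma}\label{lem_inv}
Let $w$ be an involution and $a\in T_0$.
\begin{itemize}
\item[(i)] Either $\ell(w)=N-N_{X_w}$, or there is a simple reflection $s$ with $\ell(sws)=\ell(w)+2$ and $(a,swsa)<(a,wa)$.
\item[(ii)] If $X_w$ contains no root, then $w$ is conjugate to $w_0$. Otherwise $\dim X_w>d$.
\item[(iii)] The spans of the $2$-structures are the images of $E_0$ under $W$, and $w_0$ has an odd number of conjugates.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that some simple root $\alpha$ has $w\alpha\in\Phi^+-\{\alpha\}$, and let $s=s_\alpha$. Then $sw\alpha$ is positive too, so $\ell(sws)=\ell(w)+2$ and
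\[(a,swsa)=(a,wa)-2(a,\alpha)(a,w\alpha+sw\alpha)<(a,wa).\]
Otherwise let $J$ be the set of simple roots fixed by $w$. The other simple roots are sent to negative roots outside $\Span(J)$. Take $v$ orthogonal to $J$ and positive on the other simple roots. Then $(v,w\beta)<0$ for every positive root $\beta\notin\Span(J)$. So each positive root is either fixed or made negative, and $\ell(w)=N-N_{X_w}$.

(ii) If $X_w$ contains no root, repeated use of (i) gives a conjugate of length $N$. If it contains a root $\alpha$, then $ws_\alpha$ is an involution with fixed space $X_w\cap\alpha^\perp$, and we conclude by induction on $\dim X_w$.

(iii) The group $W_\varphi$ contains an involution $w$ with $E_w=\Span(\varphi)$. By the determinant condition no root is orthogonal to $\varphi$, so $w$ is conjugate to $w_0$. The map $\varphi\mapsto w$ is equivariant between transitive $W$-sets. Hence the number of conjugates divides $|\Tt(\Phi)|$, which is odd because $\sum\epsilon(\varphi)=1$.
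\end{proof}

\section{An abstract pizza theorem for all Coxeter groups}\label{sec_positive}

\begin{definition}[see {\cite[Definition~3.1]{EMR3}}]\label{def_K}
Let $\Cf(V)$ be a family of subsets of $V$ that is stable under isometries, finite intersections and intersections with closed half-spaces. We also require that $D\times C\in\Cf(V)$ whenever $C\in\Cf(V)$ lies in a subspace $X$ and $D$ is a convex polytope in $X^\perp$. The abelian group $K(V)$ has a generator $[C]$ for each $C\in\Cf(V)$. Its relations are $[\varnothing]=0$, $[gC]=[C]$ for every isometry $g$, and $[C\cup C']+[C\cap C']=[C]+[C']$ whenever $C\cup C'\in\Cf(V)$. For the family of convex polytopes we write $K_\Pf(V)$.
\end{definition}

A \emph{polyhedral set} is a finite union of relatively open convex polyhedra, and a \emph{polyhedral function} is an integer combination of indicator functions of such sets. For $C\in\Cf(V)$, the valuation $Q\mapsto[Q\cap C]$ on convex polyhedra extends to an additive map $f\mapsto[f\cdot C]$ on polyhedral functions; see~\cite{Gro} and \cite[Remark~3.3]{EMR3}. Thus $P(\Hf,C)=[\sigma\cdot C]$. We quote three facts about polytopes.

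\begin{proposition}[{\cite[Lemmas~3.6 and~3.11, Theorem~4.1, Corollary~4.2]{EMR3}}]\label{prop_quote}
The following hold in $K_\Pf(V)$.
\begin{itemize}
\item[(i)] Let $\Hf$ be an essential product of arrangements of types $A_1$ and $I_2(2m)$, $m\geq2$, and let $a\in T_0$. Then $P(\Hf,\conv(Wa)+a)$ vanishes if there is a dihedral factor. Otherwise it is the class of the half-open box $\prod_{\alpha\in\Phi^+}(0,2(a,\alpha)\alpha]$.
\item[(ii)] An integer combination of classes of $n$-dimensional half-open rectangular boxes vanishes if its volume does.
\item[(iii)] If $n=2$, an element vanishes if its intrinsic volumes $V_0$, $V_1$ and $V_2$ do.
\end{itemize}
\end{proposition}

Three lemmas prepare the proof of Theorem~\ref{thm_positive}.

\begin{lemma}\label{lem_orbit}
If $-\id\in W$ and $x\notin\Pi=\conv(Wa)$, then $\sum_{w\in W}\sigma(wx+a)=0$.
\end{lemma}

\begin{proof}
Expand $\sigma$ in $2$-structures and split $W$ into cosets $W_\varphi w$. Since $\conv(W_\varphi a)\subset\Pi$, we may assume that $\Phi=\varphi$. The sum and the polytope are then products, so we may assume that the type is $A_1$, where the claim is clear, or dihedral.

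In the dihedral case the sum is $F(x)=\sum_w\det(w)\sigma(x+wa)$. Fix $x_0\notin\Pi=-\Pi$. The term of $w$ is constant near $x_0$ unless $x_0+wa$ lies on a line of $\Hf$. Such a line is spanned by a root $\beta$. The segment from $x_0+wa$ to $x_0+s_\beta wa$ lies on this line and avoids $0$, so the terms of $w$ and $s_\beta w$ cancel near $x_0$. Thus $F$ is locally constant on the connected set $V-\Pi$. Far from the lines it equals $\sigma(x)\sum_w\det(w)=0$.
\end{proof}

\begin{lemma}\label{lem_match}
Let $\Gamma$ be a finite group of isometries. Let $f$ be a polyhedral function with values in $\{0,\pm1\}$ such that $\sum_{g\in\Gamma}f\circ g=0$. Then $\{f=1\}=\bigsqcup Q_i$ and $\{f=-1\}=\bigsqcup g_iQ_i$ for finitely many relatively open convex polyhedra $Q_i$ and elements $g_i\in\Gamma$.
\end{lemma}

\begin{proof}
Choose a finite $\Gamma$-stable affine arrangement on whose faces $f$ is constant. Each orbit of faces contains as many faces with $f=1$ as with $f=-1$, and we match them.
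\end{proof}

Write $A\sim B$ if there is a bijection $A\to B$ that is an isometry on each part of a finite partition into polyhedral sets. The next proof is Zylev's argument~\cite{Zyl}, applied without discarding boundaries.

\begin{lemma}\label{lem_cancel}
Let $A$ and $B$ be bounded polyhedral sets of positive volume with $[A]=[B]$ in $K_\Pf(V)$. Then $A\sim B$.
\end{lemma}

\begin{proof}
The $\sim$-classes of bounded polyhedral sets form a monoid under disjoint union, and $K_\Pf(V)$ maps to its group completion. So there is an equivalence $h:A\sqcup Z\to B\sqcup Z$ for some $Z$. By cutting $Z$ up and cancelling one part at a time, we may assume that $\Vol(Z)<\Vol(B)/2$.

For a fine grid of half-open cubes, $B-h(Z)$ contains more cubes than are needed to cover $Z$. It therefore contains a set $Z'\sim Z$. Composing $h$ with the exchange of $Z$ and $Z'$, we may assume that $h(Z)\subset B$. Now compose $h$ with the map that is $h$ on $Z$, is $h^{-1}$ on $h(Z)$, and is the identity elsewhere. The result fixes $Z$, so it maps $A$ onto $B$.
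\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_positive}]
If $a$ lies on a hyperplane of $\Hf$, the reflection in that hyperplane preserves $K+a$ and exchanges $U_+$ and $U_-$, which proves both parts. So we may assume that $a\in T_0$.

(i) Let $\varphi$ be a $2$-structure. Its span is $E=vE_0$ for some $v\in W$, by Lemma~\ref{lem_inv}(iii). Put $\Pi_\varphi=\conv(W_\varphi a_E)$, and let $b_\varphi(y)=\sigma_\varphi(y+a)\one_{\Pi_\varphi}(y)$ for $y\in E$. By Lemma~\ref{lem_orbit}, applied to $\varphi$ in $E$, the function $x\mapsto\sigma_\varphi(x+a)-b_\varphi(x_E)$ satisfies the hypothesis of Lemma~\ref{lem_match} for $W_\varphi$. As $K$ is $W_\varphi$-stable, this function times $K$ has class zero.

The polytope $v^{-1}\Pi_\varphi$ lies in the projection of $\Pi$ on $E_0$. So~\eqref{eq_flat} gives
\[K\cap(\Pi_\varphi\times E^\perp)=\Pi_\varphi\times v(K\cap X_0).\]
Let $j:K_\Pf(E_0)\to K(V)$ be the morphism $[D]\mapsto[D\times(K\cap X_0)]$. We have shown that $P(\Hf_\varphi,K+a)=j([b_\varphi\circ v])$. By Theorem~\ref{thm_2S}(ii), it remains to prove that $\sum_\varphi\epsilon(\varphi)[b_\varphi\circ v]=0$ in $K_\Pf(E_0)$, where $v$ depends on $\varphi$.

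If the $2$-structures have a dihedral factor, every term is zero by Proposition~\ref{prop_quote}(i). Otherwise, by parts (i) and (ii) of that proposition, it is enough to prove that the polynomial
\[p(y)=\sum_\varphi\epsilon(\varphi)\prod_{\alpha\in\varphi^+}2(y,\alpha)\]
is zero. It is the term of degree $n-d$ in the Taylor series of
\[\int_V\sigma(x+y)e^{-\pi\|x\|^2}dx=\sum_\varphi\epsilon(\varphi)\prod_{\alpha\in\varphi^+}\int_{-(y,\alpha)}^{(y,\alpha)}e^{-\pi t^2}dt.\]
The left side vanishes on the $N$ hyperplanes of $\Hf$, hence so does $p$. As these hyperplanes are not pairwise orthogonal, we have $N>|\varphi^+|=n-d$. Thus $p=0$.

(ii) Lemmas~\ref{lem_orbit} and~\ref{lem_match} match the parts of $U_+$ and $U_-$ outside $\Pi+a$ by isometries of the form $x\mapsto w(x-a)+a$, and these preserve $K+a$. The two sets $U_\pm\cap(\Pi+a)$ have the same class in $K_\Pf(V)$ by (i). They have positive volume, since one of them is a neighborhood of $a$. Lemma~\ref{lem_cancel} matches them, using pieces that lie entirely in $K+a$.
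\end{proof}

\begin{remark}\label{rem_zonotope}
Let $K'$ be any $W$-stable convex body and let $c\geq\|a\|$. Then $K=K'+\sum_{\alpha\in\Phi^+}[-c\alpha,c\alpha]$ satisfies~\eqref{eq_flat}. Indeed, $E_0$ has an orthonormal basis of roots by Lemma~\ref{lem_inv}(iii). So $K=K''+C$, where $C\subset E_0$ is a cube containing the projection of $\Pi$ and $K''$ is convex and $w_0$-stable. A convex $w_0$-stable set contains its projection on $X_0$. Applied to $K$ this gives one implication of~\eqref{eq_flat}, and applied to $K''$ it gives $K\cap X_0\subset K''$, hence the other. Taking for $K'$ a ball shows that strict convexity cannot be dropped from Theorem~\ref{thm_smooth}(i).
\end{remark}

\section{An obstruction to dissections}\label{sec_obstruction}

In this section $K$ is a smooth, strictly convex, $W$-stable body, $a\in T_0$ and $L=K+a$. Let $\nn(x)$ be the outer unit normal of $L$ at $x\in\partial L$, and let $\gamma$ be the standard Gaussian measure on $V$.

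An affine flat $A$, with direction $\vec A$, is \emph{secant} if $\dim A\geq2$ and $A$ meets the interior of $L$. For $u\notin\vec A^\perp$, let $x_A(u)$ be the point of $L\cap A$ at which $(u,\cdot)$ is largest. The image $\omega_A$ of $\gamma$ under $x_A$ is the normalized curvature measure of $L\cap A$. When $L$ is a ball it is the uniform probability measure on the sphere $\partial L\cap A$.

We will often use the fact that \emph{$\omega_A$ vanishes on every hyperplane $A'$ of $A$}. Indeed, given a nonzero $v\in\vec A'$, at most one $u\in\vec A$ projects to $v$ and has $x_A(u)\in A'$. This is because $u$ must be normal to $L\cap A$ at the point of $L\cap A'$ where $(v,\cdot)$ is largest. The fact then follows from Fubini's theorem.

Fix $2\leq m\leq n$ and put $k=n-m$. Let $\Af$ be the set of secant flats of dimension $m$. If $L$ is a ball, we may instead let $\Af$ consist of those for which $L\cap A$ has a prescribed radius $\rho>0$. For an involution $w$ with $X_w\in\Af$ we have $\ell(w)\equiv k\bmod2$, and we define
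\[\theta(w)=(-1)^{(\ell(w)+k)/2}\int\sigma_{X_w}\,d\omega_{X_w},\qquad\Theta=\sum_{w\,:\,X_w\in\Af}\theta(w).\]

\begin{theorem}\label{thm_obstruction}
Each of the following conditions implies that $\Theta=0$:
\begin{itemize}
\item[(a)] $P(\Hf,L)=0$ in the dissection group of compact convex sets;
\item[(b)] $L$ has a convex fair dissection;
\item[(c)] $L$ is a ball and has a semialgebraic fair dissection.
\end{itemize}
\end{theorem}

The proof follows two lemmas. A \emph{flat of $\Hf$} is an intersection $Y$ of hyperplanes of $\Hf$, possibly $V$ itself. For such a flat we put $\eta_Y=\sigma_{\Phi-Y^\perp}$.

\begin{lemma}\label{lem_local}
Let $Y\in\Af$ be a flat of $\Hf$ and let $E=Y^\perp$.
\begin{itemize}
\item[(i)] We have $(\nn(x),\alpha)<0$ for all $x\in\partial L\cap Y$ and $\alpha\in\Phi^+\cap E$.
\item[(ii)] If $Y=X_w$, and $z\in E$ satisfies $(z,\alpha)<0$ for all $\alpha\in\Phi^+\cap E$, then $\sigma_E^*(z)\int\eta_Y\,d\omega_Y=\theta(w)$.
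\end{itemize}
\end{lemma}

\begin{proof}
(i) The reflection of $x$ in $\alpha^\perp+a$ is $x+2(a,\alpha)\alpha$, which is another point of $L$. Since $(a,\alpha)>0$, strict convexity gives the claim.

(ii) The positive roots outside $E\cup Y$ fall into pairs $\{\alpha,\pm w\alpha\}$. The two members of a pair have opposite restrictions to $Y$ if $w\alpha$ is negative, and equal restrictions otherwise. There are $(\ell(w)-N_E)/2$ pairs of the first kind. So $\eta_Y=(-1)^{(\ell(w)-N_E)/2}\sigma_Y$ almost everywhere for $\omega_Y$. By Lemma~\ref{lem_dual},
\[\sigma_E^*(z)=(-1)^{(N_E-k)/2}(-1)^{N_E}=(-1)^{(N_E+k)/2}.\qedhere\]
\end{proof}

Let $E$ be a Euclidean space of dimension $k$. A \emph{conic function} on $E$ is an integer-valued function of the signs of finitely many linear forms. A \emph{frame} is an ordered orthonormal basis $\ee=(e_1,\ldots,e_k)$. Given a bounded Borel function $G$ on $\R^k$ that is odd in each variable, we put, for a conic function $f$ and $z\in E$,
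\begin{align*}
\Delta f(\ee)&=\sum_{\varepsilon\in\{\pm1\}^k}\varepsilon_1\cdots\varepsilon_k\lim_{t\to0^+}f(\varepsilon_1e_1+t\varepsilon_2e_2+\cdots+t^{k-1}\varepsilon_ke_k),\\
\psi(f,z)&=\sum_{\ee}\Delta f(\ee)\,G((z,e_1),\ldots,(z,e_k)).
\end{align*}
The second sum is over frames up to the signs of their vectors. For $k=0$ we take $\psi(f,0)=f(0)$. The construction is linear in $f$ and invariant under linear isometries.

\begin{lemma}\label{lem_frames}
\leavevmode
\begin{itemize}
\item[(i)] The sum defining $\psi(f,z)$ is finite. It vanishes if $f=0$ almost everywhere, and also if the forms defining $f$ do not span $E^*$.
\item[(ii)] One can choose $G$ with the following property. Let $E\subset V$ be a $k$-dimensional subspace spanned by roots, and let $z\in E$ satisfy $\sigma_E(z)\neq0$. Then $\psi(\sigma_E,z)=\sigma_E^*(z)$ if $E=E_w$ for an involution $w$, and $\psi(\sigma_E,z)=0$ otherwise.
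\end{itemize}
\end{lemma}

\begin{proof}
(i) For small $t$, a nonzero form $\lambda$ takes the sign of $\varepsilon_i\lambda(e_i)$ at the point in the definition of $\Delta f$, where $i$ is the first index with $\lambda(e_i)\neq0$. So only the values of $f$ on open cones matter. If $\Delta f(\ee)\neq0$, every $i$ is the first index of some defining form $\lambda_i$. Then $\lambda_1,\ldots,\lambda_k$ is a basis of $E^*$ and $\Span(e_1,\ldots,e_i)=\bigcap_{j>i}\ker\lambda_j$. This leaves finitely many frames.

(ii) For a power of two $M\geq4$, let $G_M(t,t')=\sgn\Imm(t+it')^M$. This function is odd in each variable and antisymmetric. Identify the plane of a system $\varphi$ of type $I_2(M)$ with $\mathbb C$ so that $\sigma_\varphi(z)=\sgn\Imm z^M$. The frames that contribute are $(e^{\pi il/M},ie^{\pi il/M})$ for $0\leq l<M$, and on them $\Delta\sigma_\varphi=4(-1)^l$. Since $M/2$ is even, exchanging the two vectors changes the sign of $\Delta\sigma_\varphi$. With the weight $G_{M'}$ we get
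\begin{equation}\label{eq_orth}
\sum_{l\bmod M}4(-1)^l\sgn\sin\big(M'(\arg z-\pi l/M)\big)=
\begin{cases}4M\sigma_\varphi(z)&\text{if }M'=M,\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, the summand changes sign under $l\mapsto l+1$ if $M'>M$, and under $l\mapsto l+M/M'$ if $M'<M$.

For a multiset $\tau=\{M_1,\ldots,M_r\}$ of such powers with $2r\leq k$, take the weight
\[G_\tau(t)=\prod_{i=1}^rG_{M_i}(t_{2i-1},t_{2i})\prod_{i>2r}\sgn t_i.\]
Let $\varphi$ be a $2$-structure of $\Phi\cap E$ that spans $E$. By the proof of (i), a frame contributing to $\psi(\sigma_\varphi,z)$ is a shuffle of frames of the factors of $\varphi$, and $\Delta\sigma_\varphi$ is the product of its values on these frames. We cancel terms in two steps.
\begin{itemize}
\item[--] If, for some $i\leq r$, the vectors $e_{2i-1}$ and $e_{2i}$ lie in different factors, exchange them for the first such $i$. This preserves $\Delta\sigma_\varphi$ and changes the sign of $G_\tau$.
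\item[--] Among the other frames, if some dihedral factor has both of its vectors in positions beyond $2r$, exchange them for the first such factor. This preserves $G_\tau$ and changes the sign of $\Delta\sigma_\varphi$.
\end{itemize}
In the remaining frames, the pairs $(e_{2i-1},e_{2i})$ with $i\leq r$ span exactly the dihedral factors. For each assignment of factors to positions, the sum is a product of sums~\eqref{eq_orth} and of terms $2\sgn(\alpha,z)$, one for each factor $\{\pm\alpha\}$ with $\alpha\in\varphi^+$. Hence $\psi(\sigma_\varphi,z)=c_\tau\sigma_\varphi(z)$, with $c_\tau>0$ depending only on $\tau$ and $k$, if the dihedral factors of $\varphi$ are $I_2(M_1),\ldots,I_2(M_r)$. Otherwise $\psi(\sigma_\varphi,z)=0$.

Now let $G=\sum_\tau(-1)^{|\tau|}G_\tau/c_\tau$, summed over the finitely many $\tau$ that occur, and expand $\sigma_E$ in $2$-structures. If $E=E_w$ we obtain $(-1)^{(N_E-k)/2}\sigma_E(z)=\sigma_E^*(z)$. Otherwise the $2$-structures do not span $E$, and we obtain $0$ by (i).
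\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_obstruction}(a)]
For a nonempty compact convex set $C$ with support function $h_C$, let $\mu_C$ be the image of $\gamma$ under the almost everywhere defined map $u\mapsto(\nabla h_C(u),u)$, and let $\mu_\varnothing=0$. This is a form of the support measure of order zero \cite[Section~4.2]{Sch}. If $C\cup C'$ is convex, then $h_{C\cup C'}=\max(h_C,h_{C'})$ and $h_{C\cap C'}=\min(h_C,h_{C'})$. So $C\mapsto\mu_C$ is a valuation.

For a finite measure $\mu$ on $V\times V$ and a flat $A$, choose a countable union $Z$ of proper subflats of $A$ with $\mu(Z\times V)$ maximal. Let $\mu^A$ be the restriction of $\mu$ to $(A-Z)\times V$. It does not depend on $Z$ and is additive in $\mu$. For $\delta>0$ define
\[\nu(C)=\sum_\Sigma\mu_C^A\big(\Sigma\times\{u:\|u_{\vec A^\perp}\|<\delta\|u_{\vec A}\|\}\big).\]
Here $\Sigma$ runs over all flats of dimension $m$ or, if $\rho$ is prescribed, over all $(m-1)$-spheres of radius $\rho$, and $A$ is the affine hull of $\Sigma$. Two distinct sets $\Sigma$ meet inside a flat of dimension less than $m$, so the sum is at most $1$. Thus $\nu$ is an isometry-invariant valuation and defines a morphism $K(V)\to\R$. We show that $\nu(P(\Hf,L))$ is a positive multiple of $\Theta$ when $\delta$ is small.

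Let $C=\overline T\cap L$, and let $F$ be a relatively open face of $\overline T$ with span $Y$. If $\nabla h_C(u)\in F$, then this point maximizes $(u,\cdot)$ on $L\cap Y$. So the part of $\mu_C$ over $F$ lies over at most two points if $Y$ is not secant, and it vanishes over every proper subflat of $Y$ if $Y$ is secant. It follows that only flats $Y\in\Af$ of $\Hf$ contribute to $\nu(C)$, and that $\mu_C^Y$ is the part of $\mu_C$ over the face spanning $Y$, if there is one.

Fix such a flat $Y$ and let $E=Y^\perp$. For almost every $u$, the only hyperplanes of $\Hf$ through $x=x_Y(u)$ are those containing $Y$. The chambers $T$ with $x\in\overline T$ then correspond to the chambers $T'\subset E$ of $\Phi\cap E$, and $(-1)^T=\eta_Y(x)(-1)^{T'}$. We can write uniquely
\[u=\lambda\nn(x)-z,\qquad z\in E,\quad\lambda=\|u_Y\|/\|\nn(x)_Y\|\geq\|u_Y\|.\]
As $\overline T$ meets the interior of $L$, the normal cone of $\overline T\cap L$ at $x$ is $\R_{\geq0}\nn(x)-T'^*$. It contains $u$ exactly when $z\in T'^*$. So the contribution of $Y$ to $\nu(P(\Hf,L))$ is
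\[\int_{\|u_E\|<\delta\|u_Y\|}\eta_Y(x_Y(u))\,\sigma_E^*(z)\,d\gamma(u),\qquad z=\lambda\nn(x)_E-u_E.\]
Note that $x$ and $\lambda$ depend only on $u_Y$. If $Y$ is not the fixed space of an involution, the integral is zero by Lemma~\ref{lem_dual}.

Suppose that $Y=X_w$. By Lemma~\ref{lem_local}(i) and compactness, for small $\delta$ we have $(z,\alpha)<0$ for all $\alpha\in\Phi^+\cap E$ on the whole domain of integration. The direction of $u_Y$ is independent of $\|u_Y\|$ and $\|u_E\|$. By Lemma~\ref{lem_local}(ii) the integral is therefore $c\,\theta(w)$, where $c>0$ is the measure of the domain and depends only on $n$, $m$ and $\delta$. Hence $\nu(P(\Hf,L))=c\,\Theta$.
\end{proof}

The valuation $\nu$ need not vanish on sets of lower dimension, so (b) and (c) require a different invariant.

\begin{proof}[Proof of Theorem~\ref{thm_obstruction}(b)]
Take $G$ as in Lemma~\ref{lem_frames}(ii). For a polyhedral function $f$ and a point $x$ of a flat $A$, let $f_{x,A}$ be the conic function $y\mapsto\lim_{t\to0^+}f(x+ty)$ on $\vec A^\perp$. Define
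\[I_L(f)=\sum_{A\in\Af}\int\psi\big(f_{x,A},\nn(x)_{\vec A^\perp}\big)\,d\omega_A(x).\]
Choose a finite affine arrangement on whose faces $f$ is constant. For $\omega_A$-almost every $x$, all of its hyperplanes through $x$ contain $A$. By Lemma~\ref{lem_frames}(i), only flats of this arrangement contribute, so the sum is finite. Moreover $f_{x,A}$ does not change when such a point $x$ is moved slightly along $A$ into the interior of $L$. Hence $I_L(f)=0$ if $f=0$ almost everywhere on $L$. For a flat $Y$ of $\Hf$ we have $\sigma_{x,Y}=\eta_Y(x)\sigma_{Y^\perp}$ almost everywhere. So Lemmas~\ref{lem_local} and~\ref{lem_frames}(ii) give
\begin{equation}\label{eq_I}
I_L(\sigma)=\Theta.
\end{equation}

We claim that $I_L(\one_Q)=I_L(\one_{Q'})$ if $Q$ and $Q'$ are convex polyhedra, $C=L\cap Q$ has nonempty interior, and $gC=L\cap Q'$ for an isometry $g$. Put $L'=g^{-1}L$ and $Q''=Q\cap g^{-1}Q'$, so that $C=L\cap Q''=L'\cap Q''$. By the previous paragraph, the claim is that $I_L(\one_{Q''})=I_{L'}(\one_{Q''})$.

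Both sides are sums of integrals over the relatively open $m$-dimensional faces $F$ of $Q''$ with $\dim(F\cap C)=m$. By strict convexity, the affine hull $A$ of such a face is secant for both bodies. Since $L\cap F=L'\cap F$, the two curvature measures agree on $F$. If the sections are balls and these measures are nonzero on $F$, the radii agree too. At a point $x\in F\cap\partial L$, the tangent half-spaces of $L$ and $L'$ have the same intersection with the tangent cone of $Q''$, namely the tangent cone of $C$. Their boundary hyperplanes meet the interior of the tangent cone of $Q''$, because they do not contain $\vec A$. So the two normals at $x$ coincide, and the claim follows.

Now take a convex fair dissection and discard the pieces with empty interior. The bodies $C_i$ and $g_iC_i$ cover $L$ and have disjoint interiors. Separating each two of them by a hyperplane, we see that $C_i=L\cap Q_i$ and $g_iC_i=L\cap Q_i'$ for convex polyhedra $Q_i$ and $Q_i'$. Then $\sigma=\sum_i(\one_{Q_i}-\one_{Q_i'})$ almost everywhere on $L$, so $\Theta=I_L(\sigma)=0$.
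\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_obstruction}(c)]
Let $R$ be the radius of $L$. Consider all chains of spheres $S_0\supset\cdots\supset S_k$ in $V$ with $\dim S_i=n-1-i$ and with radii $R=\rho_0>\cdots>\rho_k$, where $\rho_k=\rho$ if $\rho$ is prescribed. Put $t_j=(\rho_{k-j}^2-\rho_{k-j+1}^2)^{1/2}/R$.

Let $f$ be an integer combination of indicator functions of bounded semialgebraic sets. Define $f_0$ on $S_0$ as the limit of $f$ from the inside minus its limit from the outside. For $i\geq1$, define $f_i$ on $S_i$ as the limit of $f_{i-1}$ from the smaller cap of $S_{i-1}-S_i$ minus its limit from the larger cap. At each step we get a semialgebraic function that is defined and locally constant off an algebraic subset of lower dimension. Since $\dim S_i\geq m-1\geq1$, such a subset contains only finitely many candidates for the next sphere $S_i$. Hence
\[J(f)=\sum_{\text{chains}}G(t_1,\ldots,t_k)\cdot(\text{mean of $f_k$ on $S_k$})\]
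is a finite sum. It is linear in $f$, invariant under isometries, and zero if $f=0$ almost everywhere. A semialgebraic fair dissection therefore gives $J(\sigma\one_L)=0$.

For $f=\sigma\one_L$ only chains with $S_0=\partial L$ contribute. Such a chain is given by a flat $A\in\Af$ and a frame $\ee$ of $\vec A^\perp$, with
\[S_i=\partial L\cap(A+\Span(e_1,\ldots,e_{k-i})).\]
For $x\in S_k$ we have $|(\nn(x),e_j)|=t_j$. The frames that do not give a chain are those with some $(\nn(x),e_j)=0$, and $G$ vanishes for them. For the others, choose the signs so that $(\nn(x),e_j)>0$. Then each $e_j$ points towards the corresponding smaller cap, and so $f_k(x)=\Delta\sigma_{x,A}(\ee)$ almost everywhere on $S_k$. Thus $J(\sigma\one_L)=I_L(\sigma)$, which is $\Theta$ by~\eqref{eq_I}.
\end{proof}

\section{The ball and strictly convex pizzas}\label{sec_final}

Suppose that $\Phi$ has type $I_2(q)$ with $q$ odd, and list its positive roots in angular order as $\alpha_0,\ldots,\alpha_{q-1}$. The signs of the numbers $(\alpha_j,x)$ are monotone in $j$, which gives
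\begin{equation}\label{eq_odd}
\sigma(x)=\sum_{j=0}^{q-1}(-1)^j\sgn(\alpha_j,x).
\end{equation}
We need the thin crust theorem of Mabry and Deiermann~\cite{MD} for an odd number of cuts. We include a short proof.

\begin{lemma}\label{lem_crust}
Let $\Hf$ have type $I_2(q)$ in the plane, with $q\geq3$ odd. If a closed disc contains the origin and has its center in $T_0$, then the mean of $\sigma$ on its boundary is nonzero and has sign $(-1)^{(q-1)/2}$.
\end{lemma}

\begin{proof}
Take radius $1$ and center $b$. By~\eqref{eq_odd} the mean is $\frac2\pi F(b)$, where $F(b)=\sum_j(-1)^j\arcsin(b,\alpha_j)$. In the open unit disc every term satisfies the elliptic equation
\[\sum_{i,j}(\delta_{ij}-b_ib_j)\partial_i\partial_jF-\sum_ib_i\partial_iF=0.\]
By symmetry $F$ vanishes on the walls of $T_0$. On the arc $\|b\|=1$ of $\overline{T_0}$ we have $(b,\alpha_j)=\sin(\vartheta+j\pi/q)$ with $0\leq\vartheta\leq\pi/q$. Every arcsine is affine in $\vartheta$, except the one with $j=(q-1)/2$, which is concave and not affine. So $(-1)^{(q-1)/2}F>0$ on the open arc. The strong maximum principle gives the same inequality inside the sector.
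\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ball}]
Condition (iv) implies the other three, by a reflection in its first case and by Theorem~\ref{thm_positive} in its second. Suppose that (iv) fails, and take $a\in T_0$. In type $A_1^n$ the volumes of the shares differ by $\prod_{\alpha\in\Phi^+}2(a,\alpha)\neq0$, by \cite[Theorem~3.5]{EMR3}. So we may assume that $d\geq1$. By Theorem~\ref{thm_obstruction} it is enough to find $m$ and $\rho$ with $\Theta\neq0$.

Let $R\geq\|a\|$ be the radius of $B$. The radius $\rho_w$ of $B\cap X_w$ satisfies
\[\rho_w^2=R^2-\|a\|^2+\|a_{X_w}\|^2=R^2-\tfrac12\|a\|^2+\tfrac12(a,wa).\]
So $\rho_w$ is strictly increasing in $(a,wa)$. It can vanish only if $wa=-a$, which forces $w=w_0$.

\emph{Case 1: $d\geq2$ and $w_0$ is not central.} Take $m=d$. By Lemma~\ref{lem_inv}(ii), the relevant involutions are the conjugates of $w_0$, and $\sigma_{X_w}=1$ for them. Let $\rho$ be the smallest positive value of $\rho_w$ among these. By Lemma~\ref{lem_inv}(i), each conjugate $w\neq w_0$ has a conjugate $sws$ of length $\ell(w)+2$ and of smaller radius. If $\rho_{w_0}>0$, it follows that only $w_0$ contributes to $\Theta$. If $\rho_{w_0}=0$, every contributing $w$ has $sws=w_0$ and so has length $N-2$. In both cases $\Theta$ is a nonempty sum of equal signs.

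\emph{Case 2: $d=1$ or $w_0$ is central.} Take $m=d+1$. Involutions with $\dim X_w=m$ exist, for example $w_0s_\alpha$ with $\alpha\in\Phi\cap E_0$. By Lemma~\ref{lem_inv}(ii), such a space $X_w$ contains a root. It contains no two orthogonal roots $\alpha$ and $\beta$, since $ws_\alpha s_\beta$ would have a fixed space of dimension $d-1$. Let $q=N_{X_w}$. If $d=1$, then $X_w$ is a plane and $q$ is odd. If $w_0$ is central, it sends every root to its negative, so $X_0=\Phi^\perp$ is a hyperplane of $X_w$ and $q=1$.

We claim that $\int\sigma_{X_w}d\omega_{X_w}$ is nonzero with sign $(-1)^{(q-1)/2}$. For $q\geq3$ this is Lemma~\ref{lem_crust}. For $q=1$ it holds because the center of $B\cap X_w$ is on the positive side of the only hyperplane.

Let $\rho>0$ be the smallest value of $\rho_w$ among these involutions. If $\rho_w=\rho$, then $\ell(w)=N-q$ by Lemma~\ref{lem_inv}(i). So $\theta(w)$ is nonzero and has sign
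\[(-1)^{(N-q+k)/2}(-1)^{(q-1)/2}=(-1)^{(N+k-1)/2}.\]
This sign does not depend on $w$, so $\Theta\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_smooth}]
(i) We may take $a\in T_0$. Let $\Af$ be the set of all secant flats of dimension $m=d$. It contains every linear subspace of that dimension. By Lemma~\ref{lem_inv}, $\Theta$ is a sum of signs indexed by the conjugates of $w_0$, so it is odd. Now apply Theorem~\ref{thm_obstruction}.

(ii) Let $c=\sin(\pi/10)$, so that $4c^2+2c=1$ and $\sin(3\pi/10)=c+\frac12$. Use coordinates $(x,y)$ in which $x=0$ is a line of $\Hf$, and put $S(t)=[K\cap\{-t<x\leq t\}]$. Let $a$ have norm $\lambda$ and lie on the bisector of $T_0$. All roots are conjugate, so~\eqref{eq_odd} and the symmetry of $K$ give
\begin{equation}\label{eq_strips}
P(\Hf,K+a)=2S(\lambda c)-2S(\lambda(c+\tfrac12))+S(\lambda).
\end{equation}
We construct $K$ by perturbing a large disc.

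Let $\phi_1,\phi_2\geq0$ be nonzero smooth functions of period $\frac12$ whose supports lie, modulo $\frac12$, in $(0,c)$ and $(c,\frac12)$ respectively. For small parameters $p_1$, $p_2$ and $\kappa$, put $\vartheta(s)=s+p_1\phi_1(s)+p_2\phi_2(s)$ and
\[(x(s),y(s))=\int_0^s(\cos\kappa\vartheta,\sin\kappa\vartheta),\qquad0\leq s\leq1.\]
For $b$ near $c$, let $\chi_b$ be $-1$ on $[b,b+\frac12]$ and $1$ on the rest of $[0,1]$. We want to solve
\begin{equation}\label{eq_system}
x(b)-c\,x(1)=0,\qquad\kappa^{-2}\int_0^1\chi_b\,dx=0,\qquad\kappa^{-1}\int_0^1\chi_b\,y\,dx=0.
\end{equation}
Since $\int\chi_b\,ds=0$, the left sides extend smoothly to $\kappa=0$, where they equal
\[b-c,\qquad-\frac12\int_0^1\chi_b\vartheta^2\,ds,\qquad\int_0^1\chi_b(s)\Big(\int_0^s\vartheta\Big)ds.\]
These vanish at $(b,p_1,p_2)=(c,0,0)$, because $(c+\frac12)^3-c^3=\frac12$. Using $\chi_c(s+\frac12)=-\chi_c(s)$, we find that their derivatives in $p_i$ at this point are
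\[0,\qquad\frac12\int_0^{1/2}\chi_c\phi_i,\qquad\Big(\frac12-2c\Big)\int_0^{1/2}\phi_i.\]
The middle entries have opposite signs for $i=1,2$, while the last entries are both negative. So the Jacobian in $(b,p_1,p_2)$ is invertible, and~\eqref{eq_system} has a solution near $(c,0,0)$ for every small $\kappa>0$.

Continue the arc with constant curvature $\kappa$ until its tangent has turned by $\pi/10$. The reflections in the normals at its two ends generate a dihedral group of order $20$, and the images of the arc form a smooth closed convex curve with curvature in $(0,2\kappa)$. Let $K$ be the body it bounds, translated vertically so that its center is the origin. Then $K$ is $W$-stable and contains the disc of radius $1/(2\kappa)$ about the origin. Take $\lambda=x(1)\leq1$, so that the origin is interior to $K+a$.

The strip $|x|\leq\lambda$ meets $\partial K$ in four copies of the original arc. The first two equations of~\eqref{eq_system} say that $x(b)=\lambda c$ and $x(b+\frac12)=\lambda(c+\frac12)$. Hence the multiplicity in~\eqref{eq_strips} over the abscissas $\pm x(s)$ is $\chi_b(s)$, except at the break points. The curvature has period $\frac12$, so the subarcs over $[0,b]$ and $[b,\frac12]$ are congruent to those over $[\frac12,b+\frac12]$ and $[b+\frac12,1]$, with opposite multiplicities. The caps cut off by their chords therefore cancel, and $P(\Hf,K+a)$ is the image of an element of $K_\Pf(V)$.

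We compute its intrinsic volumes from~\eqref{eq_strips}. We have $V_0(S(t))=0$, so $V_0=0$. Next, $V_1(S(t))$ is half the length of the part of $\partial K$ in the strip, so $V_1=2\int\chi_b\,ds=0$. Finally, if $2h$ is the length of $K\cap\{x=0\}$, then $V_2=4\int\chi_b\,(h-y)\,dx=0$ by~\eqref{eq_system}. Proposition~\ref{prop_quote}(iii) gives $P(\Hf,K+a)=0$.
\end{proof}

\begin{thebibliography}{EMR3}

\bibitem[Bra]{Bra} Yu.~A. Brailov, \emph{Reflection groups and the pizza theorem}, St. Petersburg Math. J. \textbf{33} (2022), 891--896.

\bibitem[CW]{CW} L. Carter and S. Wagon, \emph{Proof without words: Fair allocation of a pizza}, Math. Mag. \textbf{67} (1994), 267.

\bibitem[DHK]{DHK} L. Dubins, M.~W. Hirsch and J. Karush, \emph{Scissor congruence}, Israel J. Math. \textbf{1} (1963), 239--247.

\bibitem[Ehr]{Ehr} R. Ehrenborg, \emph{Conjectures for cutting pizza with Coxeter arrangements}, arXiv:2410.13593.

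\bibitem[EMR1]{EMR1} R. Ehrenborg, S. Morel and M. Readdy, \emph{A generalization of combinatorial identities for stable discrete series constants}, J. Comb. Algebra \textbf{6} (2022), 109--183.

\bibitem[EMR2]{EMR2} R. Ehrenborg, S. Morel and M. Readdy, \emph{Sharing pizza in $n$ dimensions}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5829--5857.

\bibitem[EMR3]{EMR3} R. Ehrenborg, S. Morel and M. Readdy, \emph{Pizza and $2$-structures}, arXiv:2105.07288.

\bibitem[Fre]{Fred} G.~N. Frederickson, \emph{The proof is in the pizza}, Math. Mag. \textbf{85} (2012), 26--33.

\bibitem[Gar]{Gar} R.~J. Gardner, \emph{A problem of Sallee on equidecomposable convex bodies}, Proc. Amer. Math. Soc. \textbf{94} (1985), 329--332.

\bibitem[Gol]{Gol} M. Goldberg, \emph{Divisors of a circle (solution to Problem 660)}, Math. Mag. \textbf{41} (1968), 46.

\bibitem[Gro]{Gro} H. Groemer, \emph{On the extension of additive functionals on classes of convex sets}, Pacific J. Math. \textbf{75} (1978), 397--410.

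\bibitem[Her]{Herb} R.~A. Herb, \emph{Two-structures and discrete series character formulas}, in The Mathematical Legacy of Harish-Chandra, Proc. Sympos. Pure Math. \textbf{68}, Amer. Math. Soc., 2000.

\bibitem[Hum]{Hum} J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem[MD]{MD} R. Mabry and P. Deiermann, \emph{Of cheese and crust: A proof of the pizza conjecture and other tasty results}, Amer. Math. Monthly \textbf{116} (2009), 423--438.

\bibitem[MU]{MU} A.~S. Marks and S.~T. Unger, \emph{Borel circle squaring}, Ann. of Math. \textbf{186} (2017), 581--605.

\bibitem[Ric]{Ric} R.~W. Richardson, \emph{Conjugacy classes of involutions in Coxeter groups}, Bull. Austral. Math. Soc. \textbf{26} (1982), 1--15.

\bibitem[Sah]{Sah} C.-H. Sah, \emph{Hilbert's Third Problem: Scissors Congruence}, Pitman, 1979.

\bibitem[Sch]{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

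\bibitem[Zyl]{Zyl} V.~B. Zylev, \emph{Equicomposability of equicomplementable polyhedra}, Soviet Math. Dokl. \textbf{6} (1965), 453--455.

\end{thebibliography}

\end{document}
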